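# A short proof of the Boc Thaler–Kuzman theorem on reduced dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boc Thaler and Kuzman proved that a rational map of degree $d\ge2$ keeps its entropy $\log d$, and its unique measure of maximal entropy, when only the distances from the points of each orbit to the origin are recorded. The sole exception is a Julia set lying in a circle centred at the origin. We give a short proof. One reflection identity shows that almost every fibre of the reduction is finite, and one explicit finite partition then shows that no entropy is lost.

## 1. The theorem

All measures are Borel probability measures. Let $R$ be a rational map of degree $d\ge 2$ on $\widehat{\mathbb C}$, with Julia set $J$. By Lyubich [Ly], Freire–Lopes–Mañé [FLM] and Mañé [M], there is an ergodic $R$-invariant measure $\mu$ such that

$$
\operatorname{supp}\mu=J,\qquad h_\mu(R)=\log d,\qquad h_\tau(R)<\log d\ \text{ for every invariant }\tau\ne\mu. \tag{1}
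$$

The normalised Fubini–Study distance from $0$ to $z$ is $\delta(z)=\frac2\pi\arctan|z|$, with $\delta(\infty)=1$. A *prime circle* is a circle $\{|z|=r\}$ with $0<r<\infty$.

Fix any $N\ge0$ such that, for all $z$ and $w$, the equalities $|R^n(z)|=|R^n(w)|$ for $0\le n\le N$ imply those for all $n\ge0$. To see that such an $N$ exists, write $z=[Z]$, $w=[W]$ and $R^n=[p_n:q_n]$ in homogeneous coordinates, with $p_n,q_n$ coprime. The $n$-th equality reads

$$
|p_n(Z)q_n(W)|^2-|p_n(W)q_n(Z)|^2=0 .
$$

The left sides are real polynomials on $\mathbb C^2\times\mathbb C^2=\mathbb R^8$. By Hilbert's basis theorem, all of them lie in the ideal generated by finitely many of them.

Put

$$
\Phi(z)=\bigl(\delta(z),\delta(R(z)),\dots,\delta(R^N(z))\bigr),\qquad \Omega=\Phi(\widehat{\mathbb C}).
$$

By the choice of $N$, the rule $Q\circ\Phi=\Phi\circ R$ defines a map $Q:\Omega\to\Omega$. It is continuous because $\Phi$, being a continuous surjection of compact metric spaces, is a quotient map.

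**Theorem** ([BTK, Theorem 2]). *Suppose that $J$ is not contained in a prime circle. Then $\nu=\Phi_*\mu$ is $Q$-invariant and ergodic, and $h_\nu(Q)=\log d$. Every other $Q$-invariant measure has entropy less than $\log d$.*

Here $h$ denotes Kolmogorov–Sinai entropy. For ergodic measures it agrees with the Bowen-ball definition used in [BTK], by the Brin–Katok theorem [BK].

### Previous proofs

Fornæss and Peters [FP] proved the analogous theorem for the real parts of orbits of non-exceptional polynomials. Boc Thaler [BT] treated the remaining polynomials. For rational maps, the only proof I know in the literature is the original one in [BTK].

All three papers describe the set where the reduction is singular, and estimate the measures of Bowen balls along orbits that rarely come near it. In [BTK] this requires:

- a uniform bound on the finite fibres, obtained from Blaschke products and a case analysis;
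- the stratification of subanalytic sets, and a covering property of $\Phi$ off the singular set;
- a Bowen-ball estimate along generic orbits, using $R^*\mu=d\mu$;
- a second argument when $\mu$ charges the singular set, using a rigidity theorem for Julia sets that lie locally in a smooth curve.

One could shorten that proof by combining its analysis of the fibres with the relativised variational principle of Ledrappier and Walters [LW]. This moves the entropy argument into a substantial cited theorem.

### What is new

The contribution is the proof below. It uses none of the four items above, and no variational principle, disintegration of measures or ergodic theorem. It does not separate exceptional from non-exceptional maps. Its only inputs from dynamics are (1), which the statement already presupposes, and textbook properties of invariant measures and entropy. It also determines the entropy of the image of every ergodic measure (Section 5).

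The statements of the two lemmas are known, and both are proved here in full. Lemma 1 is a qualitative part of [BTK, §3.1], where the rational function in (2) also appears. Lemma 2 is classical and follows, for instance, from [LW]. Passing to a high iterate to remove a finite ambiguity is a standard device; compare [Bo, Theorem 17] and [FP, §4]. The zero–one argument in Section 4 was used for an invariant line in [BT, §3], and the construction of $N$ follows [FP, §2].

## 2. Infinite fibres lie on one circle

**Lemma 1.** *If $J$ is not contained in a prime circle, then there is a prime circle $C$ that contains every infinite fibre of $\Phi$.*

*Proof.* Let $D$ be the finite set of zeros and poles of $R$ in $\mathbb C\setminus\{0\}$. It is nonempty, since otherwise $R(z)=cz^{\pm d}$, whose Julia set is a prime circle.

On an infinite fibre $F$ we have $|z|=r$ and $|R(z)|=s$ for constants $r$ and $s$. Since $F$ is infinite, neither constant is $0$ or $\infty$. On $F$ we have $z=r^2/\bar z$, and so

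$$
R(z)\,\overline{R(r^2/\bar z)}=s^2 . \tag{2}
$$

The left side is a rational function of $z$, so (2) holds identically. Hence the reflection $z\mapsto r^2/\bar z$ exchanges the zeros and poles of $R$, and therefore permutes $D$. It reverses the order of moduli, so

$$
r^2=\min_{a\in D}|a|\cdot\max_{a\in D}|a| .
$$

Thus $r$ does not depend on $F$. ∎

## 3. Finite fibres lose no entropy

Let $T$ be a continuous self-map of a compact metric space, preserving a measure $\lambda$. For a finite Borel partition $\alpha$, write $\alpha_n=\bigvee_{j=0}^{n-1}T^{-j}\alpha$. We use three textbook facts [W, Theorems 4.12, 4.13 and 8.3].

- **(a)** $h_\lambda(T,\alpha)\le h_\lambda(T,\gamma)+H_\lambda(\alpha\mid\gamma)$ for all finite Borel partitions $\alpha,\gamma$.
- **(b)** $h_\lambda(T^n,\alpha_n)=n\,h_\lambda(T,\alpha)$ and $h_\lambda(T^n)=n\,h_\lambda(T)$.
- **(c)** $h_\lambda(T,\alpha)\to h_\lambda(T)$ as the largest diameter of a cell of $\alpha$ tends to $0$.

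**Lemma 2.** *Let $T:X\to X$, $S:Y\to Y$ and $\pi:X\to Y$ be continuous maps of compact metric spaces, with $\pi\circ T=S\circ\pi$. Let $\lambda$ be $T$-invariant and put $\sigma=\pi_*\lambda$. Then $h_\sigma(S)\le h_\lambda(T)$. Equality holds if $\lambda$-almost every point lies in a finite fibre of $\pi$.*

*Proof.* By the definition of entropy, $h_\sigma(S,\beta)=h_\lambda(T,\pi^{-1}\beta)$ for every finite Borel partition $\beta$ of $Y$, and likewise for $S^n$ and $T^n$. This gives the inequality.

For the reverse inequality, let $\alpha$ be the partition generated by a finite cover of $X$ by open balls of radius $\varepsilon$, and fix $n\ge1$. Each cell $A$ of $\alpha_n$ is the intersection of an open set and a closed set. So $A$ is a countable union of compact sets, and $\pi(A)$ is Borel.

Take $\beta$ to be *the finite partition of $Y$ generated by the images $\pi(A)$, $A\in\alpha_n$.* Two points of $Y$ lie in the same cell of $\beta$ exactly when their fibres meet the same cells of $\alpha_n$.

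Let $k_n(x)$ be the number of cells of $\alpha_n$ met by the fibre through $x$. By the choice of $\beta$, the function $k_n$ is constant on each cell of $\pi^{-1}\beta$, and the cell containing $x$ meets exactly $k_n(x)$ cells of $\alpha_n$. A probability distribution on $k$ points has entropy at most $\log k$, so

$$
H_\lambda(\alpha_n\mid\pi^{-1}\beta)\le\int\log k_n\,d\lambda .
$$

Applying (a) to $T^n$ gives

$$
h_\lambda(T^n,\alpha_n)\le h_\sigma(S^n,\beta)+\int\log k_n\,d\lambda\le h_\sigma(S^n)+\int\log k_n\,d\lambda .
$$

Divide by $n$ and use (b):

$$
h_\lambda(T,\alpha)\le h_\sigma(S)+\int\frac{\log k_n}{n}\,d\lambda .
$$

The integrand lies between $0$ and $\log\#\alpha$. It tends to $0$ almost everywhere as $n\to\infty$, because $k_n(x)$ is at most the number of points in the fibre through $x$. By dominated convergence, $h_\lambda(T,\alpha)\le h_\sigma(S)$. Let $\varepsilon\to0$ and use (c). ∎

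## 4. Proof of the theorem

The measure $\nu$ is invariant and ergodic, because $(Q,\nu)$ is a factor of the ergodic system $(R,\mu)$.

**Entropy.** Let $C$ be the circle given by Lemma 1. The map $R$ is finite-to-one and sends each fibre of $\Phi$ into a fibre. So it sends each infinite fibre into an infinite fibre. Hence all infinite fibres lie in the closed set

$$
E=\{z: R^n(z)\in C\text{ for all }n\ge0\}.
$$

Since $E\subset R^{-1}(E)$ and $\mu$ is ergodic, $\mu(E)$ is $0$ or $1$. If it were $1$, then $J=\operatorname{supp}\mu\subset C$, contrary to hypothesis. So $\mu(E)=0$, and Lemma 2 gives

$$
h_\nu(Q)=h_\mu(R)=\log d .
$$

**Maximality and uniqueness.** Let $\sigma\ne\nu$ be a $Q$-invariant measure. We lift it by the usual Krylov–Bogolyubov averaging.

The push-forwards under $\Phi$ of all measures on $\widehat{\mathbb C}$ form a weak-\* compact convex set. This set contains every point mass on $\Omega$, and therefore every measure on $\Omega$. So $\sigma=\Phi_*\tau_0$ for some measure $\tau_0$.

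Each average $\frac1n\sum_{j=0}^{n-1}R^j_*\tau_0$ also pushes forward to $\sigma$. Any weak-\* limit point $\tau$ of these averages is $R$-invariant and satisfies $\Phi_*\tau=\sigma$. Since $\sigma\ne\nu$, we have $\tau\ne\mu$. The inequality in Lemma 2 and (1) now give

$$
h_\sigma(Q)\le h_\tau(R)<\log d . \qquad ∎
$$

## 5. Remarks

**Other measures.** Under the hypothesis of the theorem, let $\lambda$ be any ergodic $R$-invariant measure. Then *either $\Phi_*\lambda$ is a point mass, or $h_{\Phi_*\lambda}(Q)=h_\lambda(R)$.* Indeed, $\lambda(E)$ is $0$ or $1$. In the first case Lemma 2 applies. In the second, $\Phi_*\lambda$ is a point mass because $\Phi$ is constant on $E$.

**Topological entropy.** The theorem and the variational principle give $h_{\mathrm{top}}(Q)=\log d$.

**The hypothesis is necessary.** If $J$ lies in a prime circle, then $\Phi$ is constant on $J$, since $R(J)=J$. So $\nu$ is a point mass and has entropy $0$.
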